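\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rate}{\mathcal{I}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
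\title{\vspace{-2cm}Large deviations for the spectrum of Kronecker random matrices beyond speed $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation principle for the empirical measure of the outliers of Gaussian Kronecker matrices, and of all self-adjoint matrix polynomials in GUE matrices, at every speed strictly between $N$ and $N^2$. We show that no algorithm computes the rate, either at these speeds or at speed $N^2$, even for an almost constant variance profile. We also prove that the existence of a large deviation principle at speed $N^2$ for all variance profiles is equivalent to the convergence of Voiculescu's microstates free entropy.
\end{abstract}

\section{Introduction}
The spectrum of an $N\times N$ Gaussian matrix has two classical regimes of large deviations. Moving the largest eigenvalue away from the bulk has probability of order $e^{-cN}$~\cite{BDG}, and moving a positive fraction of the eigenvalues has probability of order $e^{-cN^2}$~\cite{BG}. Both results were first derived from the explicit joint law of the eigenvalues. No such formula is available for a matrix with a variance profile or a tensor structure, or for a polynomial in several matrices.

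\medskip
At speed $N$ this difficulty has been overcome. Tilting by spherical integrals~\cite{GH} gives a large deviation principle (LDP) for the largest eigenvalue of matrices with a variance profile~\cite{Hus,DGH}. Guionnet, Husson and Reker extended it to Kronecker matrices~\cite{GHR1} and then to polynomials in Gaussian matrices~\cite{GHR2}. Austin~\cite{Austin} treated polynomials in Haar unitary matrices by a different method. A growing number of outliers was considered by Husson and Ko~\cite{HK} for Wigner matrices.

\medskip
At speed $N^2$ much less is known. Voiculescu~\cite{Voi94,Voi02} defined his microstates free entropy as a limit superior of normalized logarithms of volumes. Whether the limit inferior gives the same value is the LDP problem for the joint law of several random matrices. It is open outside special situations, such as small or convex potentials~\cite{GMS,Jek20}. Biane, Capitaine and Guionnet~\cite{BCG} bounded this entropy by the non-microstates entropy, but the two were recently shown to differ even when both are finite~\cite{OAI,Jek26}. For the empirical measure of a single Gaussian matrix with a variance profile, only an upper bound is available~\cite{Gui02}. The LDP for this model looks like a much more modest question, and it appears as a separate open problem in~\cite{GHR1}.

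\medskip
In this article, we prove three results on the deviations of many eigenvalues. First, we establish the LDP for the outliers of Kronecker matrices and matrix polynomials at all speeds between $N$ and $N^2$. Second, we show that the rate is uncomputable at all these speeds and at speed $N^2$. Finite-dimensional variational formulas like those of~\cite{DGH,GHR1} therefore have no effective counterpart once the number of displaced eigenvalues diverges. Third, we show that the two open problems above are equivalent. We do not decide whether the LDP holds at speed $N^2$.

\medskip
Several ideas are borrowed. The first proof uses a block version of the tridiagonal model~\cite{DE}, whose cost is the coefficient side of the Killip--Simon sum rule~\cite{KS,GNR}. Austin~\cite{Austin} used the unitary analog of this model at speed $N$, together with the idea of detecting outliers through a small overlap with random vectors. The second proof rests on the theorem $\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP}, which is known to make trace optimization uncomputable~\cite{GoH}. The third encodes products by configurations of subspaces, in the spirit of von Staudt's constructions, and one step follows the orbital approach of~\cite{HMU}.

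\subsection{Definition of the Model}
Let $W=(W_1,\dots,W_m)$ be independent $N\times N$ GUE matrices, each with density proportional to $\exp(-\frac N2\Tr W_j^2)$. Let $P$ be a self-adjoint non-commutative polynomial in $m$ variables with coefficients in $\C^{L\times L}$. We consider the $LN\times LN$ matrix
\[
\bX=P(W_1,\dots,W_m).
\]
The Kronecker matrices $A_0\otimes I+\sum_jA_j\otimes W_j$ are the case of degree one.

A \emph{profile} is a symmetric matrix $\sigma\in(0,\infty)^{L\times L}$. We denote by $\bX_\sigma$ the Hermitian matrix made of $L\times L$ blocks of size $N$ whose entries are centered Gaussian, independent up to symmetry, with variance $\sigma_{uv}/N$ in block $(u,v)$. It is the Kronecker matrix with structure matrices $\sqrt{\sigma_{uu}}\,e_{uu}$ and, for $u<v$, $\sqrt{\sigma_{uv}/2}\,(e_{uv}+e_{vu})$ and $\mathrm i\sqrt{\sigma_{uv}/2}\,(e_{uv}-e_{vu})$. For a real symmetric $L\times L$ matrix $c$ and a block matrix $Y$, set
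\[
\cE_c(Y)=\sum_{u,v}c_{uv}\Tr(Y_{uv}Y_{uv}^*).
\]
The density of $\bX_\sigma$ is proportional to $\exp(-\frac N2\cE_{1/\sigma})$, where $1/\sigma$ is the entrywise inverse.

Let $S=(S_1,\dots,S_m)$ be free semicircular variables, let $\Sigma$ be the spectrum of $P(S)$, and set $\Omega=\R\setminus\Sigma$. By~\cite{HT}, every neighborhood of $\Sigma$ contains the spectrum of $\bX$ with probability tending to one. Given integers $k=k_N$, the \emph{empirical measure of the outliers} is
\[
\nu_N=\frac1k\sum_{i:\,\lambda_i(\bX)\in\Omega}\delta_{\lambda_i(\bX)}.
\]
It takes values in the positive Radon measures on $\Omega$, which we equip with the vague topology.

\subsection{Statement of the Main Results}
For $n\geq1$, let $\cS_i=\C^n\otimes(\C^m)^{\otimes i}$. A \emph{Jacobi datum} $\sd$ of width $n$ and depth $r\geq0$ consists, for each level $0\leq i<r$, of Hermitian matrices $B_{i,1},\dots,B_{i,m}$ on $\cS_i$ and a positive definite matrix $C_i$ on $\cS_{i+1}$. At the levels $i\geq r$ we use the \emph{trivial} coefficients $B_{i,j}=0$ and $C_i=I$.

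Let $T_j$ be the self-adjoint block tridiagonal operator on $\bigoplus_{i\geq0}\cS_i$ with diagonal blocks $B_{i,j}$ and subdiagonal blocks
\[
\cS_i\to\cS_{i+1},\qquad v\mapsto C_i^{1/2}(v\otimes e_j).
\]
If all coefficients are trivial, then $T$ consists of $n$ copies of the Fock space model of $S$, and we denote it by $S$ again. In general $T_j-S_j$ has finite rank, so $P(T)$ has discrete spectrum in $\Omega$. Let $\nu_\sd$ be the counting measure of these eigenvalues, and define the cost
\[
\cC(\sd)=\sum_{i}\Big(\frac12\sum_j\Tr B_{i,j}^2+\Tr(C_i-I-\ln C_i)\Big).
\]
With $\cU$ ranging over the neighborhoods of $\nu$, set
\begin{equation}\label{eq-rate}
\rate(\nu)=\sup_{\cU}\ \inf\{t\,\cC(\sd):\ t>0,\ \sd\text{ a Jacobi datum},\ t\nu_\sd\in\cU\}.
\end{equation}

\begin{theorem}\label{thm-ldp}
Let $k\to\infty$ and $k/N\to0$. Then $\nu_N$ satisfies a large deviation principle with speed $kN$ and good rate function $\rate$.
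\end{theorem}

The width and the depth in~\eqref{eq-rate} are unbounded. The next theorem shows that this cannot be avoided. It also covers speed $N^2$, by taking $k$ proportional to $N$.

\begin{theorem}\label{thm-uncomp}
Fix a rational $\eps\in(0,1)$. There is an algorithm which, given a Turing machine, outputs an integer $L$, a rational profile $\sigma\in[1-\eps,1]^{L\times L}$ and rationals $x,b>0$ such that, for every sequence $k\to\infty$ with $k\leq N$,
\begin{align*}
\liminf_{N\to\infty}\frac1{kN}\ln\P(\lambda_k(\bX_\sigma)>x)&\geq-b&&\text{if the machine halts},\\
\limsup_{N\to\infty}\frac1{kN}\ln\P(\lambda_k(\bX_\sigma)>x)&\leq-b-1&&\text{otherwise}.
\end{align*}
Moreover, for the rate function $\rate$ of $\bX_\sigma$, the number $\inf\{\rate(\nu):\nu((x,\infty))\geq1\}$ is at most $b$ in the first case and at least $b+1$ in the second.
\end{theorem}

Thus no algorithm approximates these rates within $1/3$, given $\sigma$ and $x$. Since the machines that do not halt cannot be enumerated, no algorithm can even list valid large deviation upper bounds that are asymptotically sharp for every profile.

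\medskip
For the last result, recall that the \emph{law} of a tuple of matrices is the collection of the normalized traces of its words, with the topology of pointwise convergence. Let $\Gamma_R^{(N)}(\cU)$ be the set of $m$-tuples of Hermitian $N\times N$ matrices of norm at most $R$ whose law lies in $\cU$. Voiculescu's entropy of a law $\tau$ is $\chi(\tau)=\sup_R\chi_R(\tau)$, where
\begin{equation}\label{eq-chi}
\chi_R(\tau)=\inf_{\cU\ni\tau}\limsup_{N\to\infty}\Big(\frac1{N^2}\ln\mathrm{vol}\,\Gamma_R^{(N)}(\cU)+\frac m2\ln N\Big).
\end{equation}

\begin{theorem}\label{thm-equiv}
The following statements are equivalent. All LDPs are at speed $N^2$, and empirical measures carry the weak topology.
\begin{itemize}
\item[(i)] For every $L$ and every profile $\sigma$, the empirical measure of $\bX_\sigma$ satisfies an LDP.
\item[(ii)] For every self-adjoint matrix polynomial $P$, the empirical measure of $P(W)$ satisfies an LDP.
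\item[(iii)] For every $m$, the law of $m$ independent Haar unitary matrices satisfies an LDP.
\item[(iv)] For all $m$, $R$ and $\tau$, the value of~\eqref{eq-chi} is unchanged if $\limsup$ is replaced by $\liminf$.
\end{itemize}
\end{theorem}

\subsection{General Notation}
We write $[n]=\{1,\dots,n\}$. The eigenvalues of a Hermitian matrix $Y$ are $\lambda_1(Y)\geq\lambda_2(Y)\geq\cdots$, and $\mu_Y$ is their empirical probability measure. The normalized trace is $\tr$. We use $\|\cdot\|$ for the operator norm, and we set $\|Y\|_\HS^2=\Tr Y^*Y$ and $\|Y\|_2^2=\tr Y^*Y$. Further, $\cK_i=\cS_0\oplus\dots\oplus\cS_i$, and $\Pi_i$ is the orthogonal projection onto $\cK_i$ or $\C^L\otimes\cK_i$. Functions in $C_c(\Omega)$ are real-valued and extended by zero to $\R$.

\section{Outline of the Argument}
For Theorem~\ref{thm-ldp}, we apply the block Lanczos algorithm to $W$, starting from a subspace whose dimension is of order $k$. This produces a random Jacobi datum whose deviations are governed by $\cC$ (Section~\ref{sect-lanczos}). For the upper bound we start from a random subspace. At a small cost it has a small overlap with all outlier eigenvectors, and then a bounded number of Lanczos steps captures them (Section~\ref{sect-ub}). For the lower bound we plant many copies of a fixed datum (Section~\ref{sect-lb}).

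Theorem~\ref{thm-uncomp} is proved in Section~\ref{sect-rate}. For large $x$, the cheapest way to create $k$ outliers is essentially to add a multiple of a rank-$k$ projection, and a suitable profile makes the cost of this projection measure its failure as a strategy in a non-local game.

For Theorem~\ref{thm-equiv} an approximate cost is not enough, as the volume must be tracked exactly. In Section~\ref{sect-equiv} we enforce algebraic relations by penalties that are \emph{independent} of the variables we wish to keep. Their contribution to the volume then factors out.

\medskip
We use two classical Gaussian inequalities, see~\cite{Led}.

\begin{lemma}\label{lem-gauss}
Let $g$ be a standard Gaussian vector and $A$ a Borel set with $\P(g\in A)\geq1/2$.
\begin{itemize}
\item[(a)] $\P(\dist(g,A)\geq u)\leq e^{-u^2/2}$ for all $u>0$.
\item[(b)] If $A=-A$, then $\P(g\in h+A)\geq\frac12e^{-|h|^2/2}$ for every vector $h$.
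\end{itemize}
\end{lemma}

For the tuple $W$, the relevant Euclidean norm is $|Y|^2=N\sum_j\|Y_j\|_\HS^2$. We also use that $\|W_j\|\to2$ in probability, and that the singular values of an $a\times b$ Gaussian matrix with entries of variance $1/N$, $a\geq b$, lie within $\sqrt{b/N}+o(1)$ of $\sqrt{a/N}$ with probability tending to one. General facts on LDPs can be found in~\cite[Ch.~4]{DZ}. In Sections~\ref{sect-lanczos}--\ref{sect-lb} we assume $k\to\infty$ and $k/N\to0$.

\section{The Lanczos Decomposition}\label{sect-lanczos}
Regard $\cK_R$ as a subspace of $\C^N$. A tuple is in \emph{Lanczos form of depth $R$} if $W_j=J_j+W_j'$, where $W_j'$ is supported on $\cK_{R-1}^\perp$ and $J_j$ is the block tridiagonal matrix on $\cK_R$ built from coefficients $(B_{i,j},C_i)_{i<R}$, with last diagonal block zero. In particular, $W_j\cK_i\subset\cK_{i+1}$ for $i<R$.

\begin{lemma}\label{lem-lanczos}
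If $\dim\cK_R\leq N$, there is a random unitary matrix, equal to the identity on $\cS_0$, that almost surely conjugates $W$ to Lanczos form of depth $R$. All the matrices $B_{i,j}$, $C_i$ and $W_j'$ are independent. The $B_{i,j}$ and $W_j'$ are GUE matrices with entries of variance $1/N$, and $C_i$ has the law of $Z^*Z$ for a complex Gaussian matrix $Z$ with $N-\dim\cK_i$ rows and entries of variance $1/N$.
\end{lemma}

\begin{proof}
Relative to $\cS_0\oplus\cS_0^\perp$, write $W_j=\left(\begin{smallmatrix}B_{0,j}&Z_j^*\\Z_j&W_j'\end{smallmatrix}\right)$. Let $Z=(Z_1,\dots,Z_m)$ have polar decomposition $VC_0^{1/2}$. Conjugate by a unitary matrix of $\cS_0^\perp$ that depends only on $Z$ and takes $V$ to the inclusion of $\cS_1$. By unitary invariance, the new $W_j'$ are independent GUE matrices, independent of $Z$ and of the $B_{0,j}$. Now repeat with $W'$ and $\cS_1$.
\end{proof}

Direct sums of data are defined level by level, and both $\nu_\sd$ and $\cC(\sd)$ are additive under direct sums. Two families of coefficients are \emph{$\gamma$-close} if the corresponding matrices $B_{i,j}$ and $C_i^{1/2}$ differ by at most $\gamma$ in norm. The next lemma is proved in Appendix~\ref{app}.

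\begin{lemma}\label{lem-cost}
Fix $R$, let the width be $n=O(k)$, and let $\sd_N$ be the datum of depth $R$ from Lemma~\ref{lem-lanczos}.
\begin{itemize}
\item[(a)] $\P(\cC(\sd_N)\geq ak)\leq e^{-(a-o(1))kN}$ for every $a>0$.
\item[(b)] Let $\sd$ be a fixed datum of width $n_0$ and depth $R$, let $n=sn_0$, and let $\gamma>0$. Then $\sd_N$ is $\gamma$-close to $\sd^{\oplus s}$ with probability at least $e^{-sN\cC(\sd)-o(kN)}$. If $\sd$ is trivial, this probability tends to one.
\end{itemize}
\end{lemma}

We need three deterministic lemmas. Let $K\subset\Omega$ be a finite union of compact intervals. A self-adjoint tuple $X^0$ is \emph{$K$-good} if all $\|X_j^0\|\leq3$ and the spectrum of $P(X^0)$ is at distance at least $\frac12\dist(K,\Sigma)$ from $K$. The tuple $S$ is $K$-good, and so is $W$ with probability tending to one.

\begin{lemma}\label{lem-count}
There is a constant $\beta_K>0$ such that, if $X^0$ is $K$-good and $X$ is a self-adjoint tuple with $\sum_j\|X_j-X_j^0\|_\HS^2\leq2u$, then the spectral projection of $P(X)$ on $K$ has rank at most $\beta_Ku$.
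\end{lemma}

\begin{proof}
Choose $\eta>0$ so small that perturbations of $X^0$ of norm at most $\eta$ create no spectrum in $K$. The differences $X_j-X_j^0$ split into parts of norm at most $\eta$ and parts of total rank at most $2u/\eta^2$. The latter change $P$ by an operator of rank $O(u/\eta^2)$. A self-adjoint perturbation of rank $\varrho$ creates at most $\varrho$ eigenvalues in each spectral gap.
\end{proof}

Since $(\sqrt c-1)^2\leq c-1-\ln c$, we have level by level
\begin{equation}\label{eq-hs}
\sum_j\|T_j-S_j\|_\HS^2\leq2\cC(\sd),\qquad\text{and hence}\qquad\nu_\sd(K)\leq\beta_K\cC(\sd).
\end{equation}
Lemma~\ref{lem-gauss}(a), applied to the $K$-good tuples, gives for large $N$ and all $a>0$
\begin{equation}\label{eq-tight}
\P(\nu_N(K)>\beta_Ka)\leq e^{-akN}.
\end{equation}
A set of measures is relatively compact when it is bounded on each compact set. Exhausting $\Omega$ by sets $K$, we conclude that $\nu_N$ is exponentially tight. It remains to prove a weak LDP.

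For $f\in C_c(\Omega)$ and $\rho>0$, let $e_\ell(f,\rho)$ be the least uniform distance from $f$ to a real polynomial $p$ with $\deg p\cdot\deg P\leq\ell$, on a fixed compact interval that contains the spectrum of $P(X)$ whenever all $\|X_j\|\leq\rho$. Then $e_\ell(f,\rho)\to0$ as $\ell\to\infty$.

\begin{lemma}\label{lem-local}
Let $X,X^0$ be self-adjoint tuples with norms at most $\rho$ that agree on $\cK_r^\perp$. Assume $X_j\cK_i\subset\cK_{i+1}$ for $i<r+\ell$. If $f(P(X^0))=0$, then $\|f(P(X))(I-\Pi_{r+\ell})\|\leq2e_\ell(f,\rho)$.
\end{lemma}

\begin{proof}
We have $X_j\cK_{i+1}^\perp\subset\cK_i^\perp$ for $i<r+\ell$. So words of length at most $\ell$ in $X$ and in $X^0$ agree on $\cK_{r+\ell}^\perp$. Apply this to $p\circ P$, where $p$ is the best approximation of $f$.
\end{proof}

\begin{lemma}\label{lem-compare}
Let $f\in C_c(\Omega)$ and $\rho,M,\eps>0$. There are $\gamma\in(0,1)$ and $\ell_0$ such that the following holds for all $\ell\geq\ell_0$ and all $r$ and $k$. Let $W$ be in Lanczos form of depth at least $r+2\ell+1$, and let $T$ come from a datum of the same width and of depth $r$. Assume that
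\begin{itemize}
\item[(a)] all $W_j$ and $T_j$ have norm at most $\rho$, and $f(P(W))$ and $f(P(T))$ have rank at most $Mk$;
\item[(b)] $\|f(P(W))(I-\Pi_{r+\ell})\|\leq\gamma$;
\item[(c)] the compressions of $W_j$ and $T_j$ to $\cK_{r+2\ell}$ differ by at most $\gamma$ in norm for all $j$, or by at most $\gamma\sqrt k$ in Hilbert--Schmidt norm for all $j$.
\end{itemize}
Then $|\Tr f(P(W))-\Tr f(P(T))|\leq\eps k$.
\end{lemma}

\begin{proof}
Let $D$ be the difference of the compressions of $f(P(W))$ and $f(P(T))$ by $\Pi_{r+\ell}$. By (a), (b) and Lemma~\ref{lem-local} for the pair $T,S$, the difference of the two traces is within $Mk(\gamma+2e_\ell)$ of $\Tr D$.

Let $p$ attain $e_{\ell_0}$. The compressions of $p(P(W))$ and $p(P(T))$ by $\Pi_{r+\ell}$ depend only on the compressions in (c). Their difference therefore has norm at most $C\gamma$ or Hilbert--Schmidt norm at most $C\gamma\sqrt k$, where $C$ depends only on $p$, $P$ and $\rho$. This difference is within $2e_{\ell_0}$ of $D$ in norm. As $D$ has rank at most $2Mk$,
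\[
|\Tr D|\leq2Mk(2e_{\ell_0}+C\gamma)+C\gamma\sqrt{2M}\,k.
\]
Choose first $\ell_0$ large and then $\gamma$ small.
\end{proof}

\section{Proof of Theorem~\ref{thm-ldp}: Weak LDP Upper Bound}\label{sect-ub}
Fix $\nu$ and $0<a<\rate(\nu)$. By~\eqref{eq-rate}, there are $f_1,\dots,f_q\in C_c^1(\Omega)$ and $\eps>0$ such that, with $\cU_\eps=\{\nu':\max_i|\nu'(f_i)-\nu(f_i)|<\eps\}$,
\begin{equation}\label{eq-choice}
t\nu_\sd\in\cU_{3\eps}\quad\Longrightarrow\quad t\,\cC(\sd)\geq a.
\end{equation}
We show that $\P(\nu_N\in\cU_\eps)\leq e^{-(a-o(1))kN}$. Let $K$ contain the supports of the $f_i$, let $M=\lceil\beta_Ka\rceil$, and fix $\eta\in(0,1)$.

\medskip
\underline{Reduction to bounded norms:} By Lemma~\ref{lem-gauss}(a), outside an event of probability at most $e^{-akN}$ we have $\sum_j\Tr(|W_j|-3)_+^2\leq2ak$. Let $\rho_0\geq4$ and $u(y)=(|y|-\rho_0)_+$. Then $\sum_j\Tr u(W_j)$ and the number of eigenvalues of the $W_j$ outside $[-\rho_0,\rho_0]$ are both at most $2ak/(\rho_0-3)$.

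Define $\phi$ by $\phi(0)=0$ and $\phi'=e^{-u}$, so that $|\phi|\leq\rho:=\rho_0+1$. The map $W_j\mapsto\phi(W_j)$ is injective and does not decrease the Gaussian density. Its Jacobian is the product of the divided differences of $\phi$ over all ordered pairs of eigenvalues, so it is at least $\exp(-2N\Tr u(W_j))$. The map changes $\bX$ by a matrix of rank $O(ak/(\rho_0-3))$, and it changes $\Tr f_i(\bX)$ by at most this rank times $\|f_i'\|_{L^1}$. For $\rho_0$ large, a change of variables and~\eqref{eq-tight} therefore give
\begin{equation}\label{eq-reduce}
\P(\nu_N\in\cU_\eps)\leq e^{-akN}+e^{\eta kN}\big(e^{-akN}+\P(\mathsf E)\big),
\end{equation}
where $\mathsf E=\{\nu_N\in\cU_{2\eps},\ \nu_N(K)\leq M,\ \max_j\|W_j\|\leq\rho\}$.

\medskip
\underline{Capturing the outliers:} Take $\gamma$ and $\ell_0$ from Lemma~\ref{lem-compare} for the parameters $3\rho,M,\eps$ and all the $f_i$. Fix $\ell\geq\ell_0$ with $2\eta^{-1}(2\sqrt L+1)\,e_\ell(f_i,\rho)\leq\gamma$ for all $i$, and set $R=(2\ell+1)\lceil2a/\gamma^2\rceil$.

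Let $G$ be an $LN\times Mk$ complex Gaussian matrix with entries of variance $1/N$, independent of $W$. Let $\cS_0\subset\C^N$ be the span of the columns of its $L$ blocks. It has dimension $LMk$, and the range of $G$ lies in $\C^L\otimes\cS_0$. Conditionally on $G$, we apply Lemma~\ref{lem-lanczos} with this subspace and obtain a datum $\sd_N$ of depth $R$. We regard the resulting spaces $\cK_i$ as subspaces of the original $\C^N$.

Fix $W\in\mathsf E$, and let $\Psi:\C^{Mk}\to\C^{LN}$ be a partial isometry with $\Psi\Psi^*=\mathbf 1_K(\bX)$. The symmetric set $\{G':\|G'\|\leq2\sqrt L,\ \|\Psi^*G'\|\leq\eta/2\}$ has probability at least $1/2$ for large $N$, uniformly in $\Psi$, because $k/N\to0$. By Lemma~\ref{lem-gauss}(b), with probability at least $\frac12e^{-\eta^2MkN}$ we have $G=\eta\Psi+G'$ with $G'$ in this set. In that case $F=f_i(\bX)$ satisfies
\[
FG\Psi^*=F(\eta I+\Psi\Psi^*G'\Psi^*),
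\]
and the last factor has an inverse of norm at most $2/\eta$. Moreover, $(I-\Pi_\ell)p(\bX)G=0$ whenever $\deg p\cdot\deg P\leq\ell$. It follows that
\begin{equation}\label{eq-capture}
\|(I-\Pi_\ell)f_i(\bX)\|\leq2\eta^{-1}e_\ell(f_i,\rho)\|G\|\leq\gamma\qquad\text{for all }i.
\end{equation}

\medskip
\underline{Truncation:} We claim that $\mathsf E$ and~\eqref{eq-capture} imply $\cC(\sd_N)\geq ak$. Suppose not. By the choice of $R$, some group of consecutive levels $r,\dots,r+2\ell$ below $R$ contributes at most $\gamma^2k/2$ to the cost. Let $\sd$ consist of the levels of $\sd_N$ below $r$, and let $T$ be its tuple. Then $\|T_j\|\leq3\rho$ and $\cC(\sd)<ak$, so $\nu_\sd(K)\leq Mk$ by~\eqref{eq-hs}. This gives condition (a) of Lemma~\ref{lem-compare}. Condition (b) follows from~\eqref{eq-capture}, and (c) follows from~\eqref{eq-hs} applied to the chosen levels. Hence $\frac1k\nu_\sd\in\cU_{3\eps}$, which contradicts~\eqref{eq-choice}.

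By the claim and Lemma~\ref{lem-cost}(a),
\[
\tfrac12e^{-\eta^2MkN}\,\P(\mathsf E)\leq\P(\cC(\sd_N)\geq ak)\leq e^{-(a-o(1))kN}.
\]
Insert this in~\eqref{eq-reduce} and let $\eta\to0$, noting that $M$ does not depend on $\eta$. This proves the upper bound.

\section{Proof of Theorem~\ref{thm-ldp}: Weak LDP Lower Bound}\label{sect-lb}
Fix a datum $\sd$ of width $n_0$ and depth $r$, numbers $t,\eps>0$, and $f_1,\dots,f_q\in C_c(\Omega)$ supported in a set $K$ as above. It suffices to show that
\begin{equation}\label{eq-lb}
\P\big(\max_i|\nu_N(f_i)-t\nu_\sd(f_i)|<2\eps\big)\geq e^{-(t\cC(\sd)+o(1))kN}.
\end{equation}
Let $s=\lfloor tk\rfloor$, and let $T$ be the tuple of $\sd^{\oplus s}$. For $\gamma\in(0,1)$ and $\ell$ to be chosen, put $W$ in Lanczos form of width $sn_0$ and depth $r+2\ell+1$. Let $W^0$ be obtained from $W$ by making the coefficients of the levels below $r$ trivial.

Let $\mathsf A$ be the event that $W^0$ is $K$-good and that the coefficients of the levels $r,\dots,r+2\ell$ are $\gamma/3$-close to the trivial ones. By Lemma~\ref{lem-cost}(b), $\|W_j-W_j^0\|\to0$ in probability, and so $\P(\mathsf A)\to1$. Let $\mathsf B$ be the event that the coefficients of the levels below $r$ are $\gamma/3$-close to those of $\sd^{\oplus s}$. The two events are independent by Lemma~\ref{lem-lanczos}. Hence $\P(\mathsf A\cap\mathsf B)\geq e^{-(t\cC(\sd)+o(1))kN}$.

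On $\mathsf A\cap\mathsf B$, the matrices $W_j-W_j^0$ have bounded norm and are supported on $\cK_r$, which has dimension $O(k)$. By Lemma~\ref{lem-count} and~\eqref{eq-hs}, condition (a) of Lemma~\ref{lem-compare} holds with constants $\rho\geq3$ and $M$ that depend only on $\sd$, $t$ and $K$. Choose $\gamma$ and $\ell_0$ accordingly, and then $\ell\geq\ell_0$ with $2e_\ell(f_i,\rho)\leq\gamma$ for all $i$. Condition (b) holds by Lemma~\ref{lem-local} for the pair $W,W^0$, and (c) holds by the definition of $\mathsf A$ and $\mathsf B$. We get $|k\nu_N(f_i)-s\nu_\sd(f_i)|\leq\eps k$, which proves~\eqref{eq-lb}. Together with exponential tightness, the two bounds give Theorem~\ref{thm-ldp}.\qed

\section{Discussion of the Rate Function}\label{sect-rate}
The function $\rate$ is positively homogeneous by definition. Taking direct sums of data shows that it is subadditive, hence convex. By~\eqref{eq-hs}, it vanishes only at $\nu=0$. We now show that it is nevertheless uncomputable.

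A \emph{strategy} with $q$ questions and $p$ answers is a family of orthogonal projections $(R_{y,a})_{y\in[q],a\in[p]}$ on a finite-dimensional space such that $\sum_aR_{y,a}=I$ for each $y$.

\begin{theorem}[Ji, Natarajan, Vidick, Wright, Yuen~\cite{MIP}]\label{thm-mip}
From a Turing machine one can compute $q$, $p$ and a set $\cB\subset([q]\times[p])^2$ with the following properties. If the machine halts, some strategy satisfies $R_uR_v=0$ for all $(u,v)\in\cB$. Otherwise, every strategy satisfies $\sum_{(u,v)\in\cB}\tr(R_uR_v)\geq1/2$.
\end{theorem}

In the language of~\cite{MIP}, the set $[q]$ is the disjoint union of the question sets of the two players, and $\cB$ consists of the losing answers to pairs of questions that are asked with positive probability. The first case is the existence of a perfect projective, consistent and commuting strategy. The second is the bound $1/2$ on the entangled value, applied to maximally entangled states.

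\begin{proof}[Proof of Theorem~\ref{thm-uncomp}]
Let $L=qp$ and index the blocks by $[q]\times[p]$. For $u=(y,a)$ and $v=(y',a')$, set
\[
c_{uv}=\mathbf 1_{y=y'}+\mathbf 1_{y=y',\,a\neq a'}+\mathbf 1_{(u,v)\in\cB}+\mathbf 1_{(v,u)\in\cB}\in[0,4].
\]
Let $Q=VV^*$ be a projection of rank $k$, where $V:\C^k\to\C^L\otimes\C^N$ is an isometry with blocks $V_u$. The matrices $F_u=qV_u^*V_u$ are non-negative and sum to $qI$. Therefore $\frac{q^2}k\cE_c(Q)=\sum_{u,v} c_{uv}\tr(F_uF_v)=q+\Delta$, where
\[
\Delta=\sum_y\Big\|\sum_aF_{y,a}-I\Big\|_2^2+\sum_y\sum_{a\neq a'}\tr(F_{y,a}F_{y,a'})+2\sum_{(u,v)\in\cB}\tr(F_uF_v).
\]

\underline{The cost of a projection:} If the machine halts, take $V_u=q^{-1/2}R_u$ for the strategy in Theorem~\ref{thm-mip}. Then $\Delta=0$. A direct sum of copies of this projection and of boundedly many diagonal projections of rank one gives, for every $k\leq N$, a projection $Q_k$ of rank $k$ with $\cE_c(Q_k)=k/q+O(1)$.

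If the machine does not halt, we claim that $\Delta\geq\delta:=(13L^5)^{-2}$ for every $Q$. Fix $y$ and drop it from the notation. For $a\neq a'$ we have $\|F_{a'}F_a\|_2^2\leq q^2\tr(F_aF_{a'})\leq q^2\Delta$. With $H=\sum_aaF_a$,
\[
(H-a)F_a=\sum_{a'\neq a}(a'-a)F_{a'}F_a+a\Big(\sum_{a'}F_{a'}-I\Big)F_a,
\]
so $\|(H-a)F_a\|_2\leq p^2q\sqrt\Delta$. Let $R_a$ be the spectral projection of $H$ on the reals whose nearest point in $[p]$ is $a$, with ties broken downwards. Then $\|(I-R_a)F_a\|_2\leq2p^2q\sqrt\Delta$. The identity
\[
R_a-F_a=R_a\Big(I-\sum_{a'}F_{a'}\Big)+\sum_{a'\neq a}R_a(I-R_{a'})F_{a'}-(I-R_a)F_a
\]
gives $\|R_a-F_a\|_2\leq3p^3q\sqrt\Delta$. Doing this for every $y$ produces a strategy, and Theorem~\ref{thm-mip} yields $1/2\leq\Delta/2+6L^5\sqrt\Delta$. The claim follows.

\medskip
\underline{The profile:} Take an integer $\kappa\geq\max(32q^2/\delta,4/\eps)$ and set
\[
\sigma_{uv}=(1+c_{uv}/\kappa)^{-1},\qquad\alpha=1+\frac1{q\kappa},\qquad g=\frac\delta{2q^2\kappa}.
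\]
If the machine halts, then $\cE_{1/\sigma}(Q_k)=\alpha k+O(1)$. Suppose it does not, and let $Y$ be Hermitian with $\lambda_k(Y)\geq1$. Let $Q$ project onto $k$ top eigenvectors of $Y$, and let $D=Y-Q$. Since $\Tr(QD)\geq0$,
\begin{align}
\cE_{1/\sigma}(Y)&\geq k+\|D\|_\HS^2+\frac1\kappa\big(\cE_c(Q)-8\sqrt k\,\|D\|_\HS\big)\nonumber\\
&\geq k+\frac{\cE_c(Q)}\kappa-\frac{16k}{\kappa^2}\geq(\alpha+g)k.\label{eq-gap}
\end{align}

\underline{The probabilities:} The set $A=\{Y:\|Y\|\leq3L\}$ contains $\bX_\sigma$ with probability tending to one. Choose an integer $x>3L$ so large that
\[
\tfrac12(x-3L)^2(\alpha+g)\geq b+1,\qquad\text{where }b=\tfrac12(x+3L+1)^2\alpha.
\]
If the machine halts, Lemma~\ref{lem-gauss}(b) shows that $\bX_\sigma\in(x+3L+1)Q_k+A$ with probability at least $e^{-(b+o(1))kN}$. On this event there are $k$ eigenvalues in $[x+1,x+6L+1]$. If it does not halt and $\lambda_k(\bX_\sigma)>x$, then $\lambda_k(\bX_\sigma-Y)\geq x-3L$ for every $Y\in A$. By~\eqref{eq-gap} and Lemma~\ref{lem-gauss}(a), this has probability at most $e^{-(b+1)kN}$.

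For the last assertion, apply Theorem~\ref{thm-ldp} to the closed set $\{\nu([x+1,x+6L+1])\geq1\}$ in the first case and to the open set $\{\nu((x,\infty))>1\}$ in the second, and use the homogeneity of $\rate$.
\end{proof}

\section{Proof of Theorem~\ref{thm-equiv} (Equivalence at Speed $N^2$)}\label{sect-equiv}
A uniformly bounded sequence $H=(H_N)$ of real random variables \emph{has a free energy} if
\[
\Lambda_N(H)=N^{-2}\ln\E\, e^{N^2H_N}
\]
converges. By the lemmas of Varadhan and Bryc, a sequence of random points in a compact metric space satisfies an LDP at speed $N^2$ if and only if each continuous function of it has a free energy. The following lemma is the main tool of this section.

\begin{lemma}\label{lem-penalty}
Let $H$, $H'$ and $\Delta\geq0$ be uniformly bounded. Assume that
\begin{itemize}
\item[(a)] $\Delta_N$ is independent of $H_N'$;
\item[(b)] for each $\eps>0$ there is $C$ such that $|H_N-H_N'|\leq\eps+C\Delta_N$ for large $N$;
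\item[(c)] for each $\eta>0$, $\P(\Delta_N\leq\eta)\geq e^{-O(N^2)}$ for large $N$.
\end{itemize}
If $H-\lambda\Delta$ and $-\lambda\Delta$ have free energies for all $\lambda\geq0$, then so does $H'$.
\end{lemma}

\begin{proof}
Let $\psi(\lambda)=\lim_N\Lambda_N(-\lambda\Delta)$. This function is convex and non-increasing, and $\psi(\lambda)/\lambda\to0$ as $\lambda\to\infty$ by (c). So its slope tends to zero. By (a) and (b), for $\lambda\geq C$,
\[
\Lambda_N(-(\lambda+C)\Delta)-\eps\leq\Lambda_N(H-\lambda\Delta)-\Lambda_N(H')\leq\Lambda_N(-(\lambda-C)\Delta)+\eps.
\]
Hence $\limsup\Lambda_N(H')-\liminf\Lambda_N(H')\leq2\eps+\psi(\lambda-C)-\psi(\lambda+C)$. Let $\lambda\to\infty$ and then $\eps\to0$.
\end{proof}

Operator norm balls of fixed radius in $U(N)$ have Haar measure at least $e^{-O(N^2)}$, since $e^{O(N^2)}$ translates cover the group. This verifies (c) in all applications below, except the last one.

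Let $E_1,E_2,E_3$ be the coordinate projections of rank $N$ on $\C^3\otimes\C^N$. A \emph{quadratic observable} of a Hermitian tuple $(Y_a)$ is a function $\sum c_{ab}\tr(Y_aY_b)$ with real coefficients that do not depend on $N$. Consider the statement
\begin{itemize}
\item[(F)] For every $\ell$ and independent Haar matrices $U_1,\dots,U_\ell\in U(3N)$, every quadratic observable of $(U_a^*E_iU_a)_{a\in[\ell],i\in[3]}$ has a free energy.
\end{itemize}
We prove (i)$\Rightarrow$(F)$\Rightarrow$(iii)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv)$\Rightarrow$(F). The implication (ii)$\Rightarrow$(i) is trivial.

\subsection{From Variance Profiles to Projections}
\begin{lemma}\label{lem-grass}
Assume (i). Let $L\geq3$, and let $Q$ be a uniformly distributed projection of rank $3N$ on $\C^L\otimes\C^N$. Then $N^{-1}\cE_c(Q)$ has a free energy for every real symmetric $c$.
\end{lemma}

\begin{proof}
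Adding a constant to all $c_{uv}$ changes $N^{-1}\cE_c(Q)$ by a constant. It is therefore enough to treat $-\frac1{2N}\cE_c(Q)$ with all $c_{uv}>0$. Let $\sigma=1/(1+c)$ and
\[
\Phi_N(X)=N^{-2}\ln\int_{U(LN)}e^{-\frac N2\cE_c(UXU^*)}\,dU.
\]
Let $\bX_1$ be the matrix with constant profile one, which is a GUE matrix. Comparing densities gives, for each Borel set $\cU$ of measures,
\begin{equation}\label{eq-density}
\P(\mu_{\bX_\sigma}\in\cU)=\Big(\prod_{u,v}\sigma_{uv}\Big)^{-N^2/2}\,\E\big[\mathbf 1_{\mu_{\bX_1}\in\cU}\,e^{N^2\Phi_N(\bX_1)}\big].
\end{equation}
Let $\mu$ have a bounded density and compact support in $(-R,R)$. Let $D_N$ be deterministic and Hermitian, with $\|D_N\|\leq R$ and $\mu_{D_N}\to\mu$. Given $\eps>0$, if $\mu_X$ is close enough to $\mu$ and $N$ is large, matching eigenvalues gives $X=X_0+Y$, where $X_0$ is conjugate to $D_N$ and $Y$ has at most $\eps N$ eigenvalues outside $[-\eps,\eps]$. The cross term in $\cE_c(X_0+Y)$ is $O(\Tr|Y|)$, and $\Tr|Y|\leq L\eps N+\sqrt{\eps N}\,\|Y\|_\HS$. Since $\cE_c(Y)\geq(\min c_{uv})\|Y\|_\HS^2$, we get $\cE_c(X)\geq\cE_c(X_0)-O(\eps N)$. The same holds for all conjugates, so
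\[
\Phi_N(X)\leq\Phi_N(D_N)+O(\eps).
\]
If also $\|X\|\leq R$, then $\|Y\|_\HS^2=O(\eps N)$, and $\Phi_N(X)\geq\Phi_N(D_N)-O(\sqrt\eps)$.

By the one-matrix LDP and its version with a norm cutoff (\cite{BG} and~\cite[Ch.~5]{HP}), the events $\{\mu_{\bX_1}\in\cU\}$ and $\{\mu_{\bX_1}\in\cU,\ \|\bX_1\|\leq R\}$ have the same finite exponential rate as $N\to\infty$ and $\cU$ shrinks to $\mu$. By~\eqref{eq-density}, the upper and lower local rates of $\mu_{\bX_\sigma}$ at $\mu$ therefore differ by $\limsup\Phi_N(D_N)-\liminf\Phi_N(D_N)$. They agree by (i), so $\Phi_N(D_N)$ converges. Finally, $\Phi_N$ is Lipschitz in norm on bounded sets, uniformly in $N$, and projections of rank $3N$ can be approximated uniformly in norm by such sequences $D_N$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(F)]
Take $L=3\ell$ and write $Q=VV^*$, where $V$ is a uniformly distributed isometry with square blocks $V_1,\dots,V_\ell$ of size $3N$. The matrices $A_{a,i}=V_a^*E_iV_a$ sum to $I$ and satisfy $\Tr(A_uA_v)=\|Q_{uv}\|_\HS^2$. By Lemma~\ref{lem-grass}, all their quadratic observables have free energies.

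Write $V_a=U_a|V_a|$. The law of $V$ is invariant under left multiplication of each block by its own unitary matrix. So the $U_a$ are independent Haar matrices, independent of the quadratic observable $\Delta=\sum_a\|\ell|V_a|^2-I\|_2^2$. Moreover, $\|\ell A_{a,i}-U_a^*E_iU_a\|_2=O(\sqrt\Delta)$. Given a quadratic observable $H'$ of the $U_a^*E_iU_a$, apply Lemma~\ref{lem-penalty} with $H$ the same observable of the $\ell A_{a,i}$.
\end{proof}

\subsection{From Projections to Words}
Consider a uniformly bounded random tuple of Hermitian $3N\times3N$ matrices that contains $E_1,E_2,E_3$. We call it \emph{admissible} if, after adjoining any finite number of independent uniform projections of rank $N$, every quadratic observable has a free energy. Simultaneous conjugation by a random unitary matrix does not change quadratic observables. In particular, (F) implies that $(E_1,E_2,E_3)$ is admissible. For $U\in U(N)$ and $i\neq j$, let
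\[
[U]_{ij}=e_{ij}\otimes U+e_{ji}\otimes U^*.
\]

\begin{lemma}\label{lem-gadget}
Let $\{i,j,l\}=\{1,2,3\}$. An admissible tuple remains admissible after adjoining
\begin{itemize}
\item[(a)] the matrix $[U]_{ij}$, for a new independent Haar matrix $U$;
\item[(b)] the matrix $[UV]_{il}$, if the tuple contains $[U]_{ij}$ and $[V]_{jl}$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we adjoin independent uniform projections of rank $N$ and find a quadratic observable $\Delta\geq0$ that is independent of the enlarged tuple. We also find a linear combination of the available matrices that is close to the new matrix in $\|\cdot\|_2$ when $\Delta$ is small, uniformly in $N$. Lemma~\ref{lem-penalty} then applies to every quadratic observable of the enlarged tuple and of further independent projections.

(a) Adjoin $Q$ and $Q'$. Let $Y=2E_i-E_j$ and $\Delta=\|Y+4Q-5Q'\|_2^2$. This vanishes at $Q=\frac12(E_i+E_j+[I]_{ij})$ and $Q'=\frac15(4E_i+E_j+2[I]_{ij})$. Since $Q'$ is a projection, the matrix
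\[
(Y+4Q)^2-5(Y+4Q)=6E_j-6E_i+4(YQ+QY-Q)
\]
is $O(\sqrt\Delta)$ in $\|\cdot\|_2$. Its diagonal blocks are $12Q_{ii}-6I$, $6I-12Q_{jj}$ and $-4Q_{ll}$. So for small $\Delta$, the blocks $Q_{ii}$ and $Q_{jj}$ are close to $I/2$, and $Q_{ll}$ is close to $0$. From $Q^2=Q$ it follows that $Q_{il}$ and $Q_{jl}$ are close to $0$ and that $Q_{ij}Q_{ij}^*$ is close to $I/4$. Let $U$ be the unitary polar factor of $Q_{ij}$, which is almost surely invertible. Then $2Q-E_i-E_j$ is close to $[U]_{ij}$.

Conjugating $Q$ and $Q'$ by a unitary matrix $V$ acting on block $i$ preserves their law and $\Delta$, and replaces $U$ by $VU$. Hence $U$ is Haar distributed and independent of $\Delta$. The pair $(U,\Delta)$ is independent of the original tuple.

(b) The matrix $Y=[U]_{ij}+[V]_{jl}$ has the eigenvalues $0$ and $\pm\sqrt2$, each with multiplicity $N$. Its top spectral projection is $Q_*=(Y^2+\sqrt2\,Y)/4$, and $Y^2=I+E_j+[UV]_{il}$. Thus
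\[
[UV]_{il}=4Q_*-\sqrt2\,Y-I-E_j.
\]
Adjoin $Q$ and let $\Delta=\sqrt2/3-\tr(YQ)$, which vanishes at $Q=Q_*$. Since $Y\leq\sqrt2\,Q_*$, we have $\Delta\geq\|Q-Q_*\|_2^2/\sqrt2$. The spectrum of $Y$ is deterministic and $Q$ is uniform, so $\Delta$ is independent of the tuple.
\end{proof}

\begin{proposition}\label{prop-words}
Assume (F). For any number of independent Haar matrices $U_1,\dots,U_m$, every real linear combination of the variables $\Re\tr w(U)$, with $w$ in the free group, has a free energy.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-gadget}(a), adjoin $[V]_{12}$ and $[V']_{23}$ to $(E_1,E_2,E_3)$. Conjugation by the block diagonal matrix with blocks $V^*,I,V'$ turns them into $[I]_{12}$ and $[I]_{23}$, and (b) gives $[I]_{13}$. Next, adjoin $[U_1]_{12},\dots,[U_m]_{12}$. Multiplying by the matrices $[I]_{ij}$ on either side moves a unitary matrix from any ordered pair of indices to any other. Also, $[U^*]_{ji}=[U]_{ij}$. Thus we can adjoin $[w(U)]_{12}$ for any finite set of words $w$. Finally, $\tr([w(U)]_{12}[I]_{12})=\frac23\Re\tr w(U)$.
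\end{proof}

\subsection{From Words to the LDP}
\begin{proof}[Proof of (F)$\Rightarrow$(iii)]
Write $\tau_U(w)=\tr w(U)$. We first treat finite sums
\begin{equation}\label{eq-double}
H=\sum_s\alpha_s\Re\big(\tau_U(w_s)\tau_U(w_s')\big),\qquad\alpha_s\in\R.
\end{equation}
Haar measure on $U(N)$ satisfies a logarithmic Sobolev inequality with constant $O(1/N)$~\cite{MM}. By Herbst's argument and Jensen's inequality, for unitary $A,B$ and a Haar matrix $V$,
\[
0\leq N^{-2}\ln\E\, e^{\theta N^2\Re\tr(AVBV^*)}-\theta\,\Re(\tr A\,\tr B)\leq C\theta^2
\]
with a universal constant $C$. Introduce independent Haar matrices $V_{s,i}$ and let
\[
H^{(r)}=\sum_s\frac{\alpha_s}r\sum_{i=1}^r\Re\tr\big(w_s(U)V_{s,i}w_s'(U)V_{s,i}^*\big).
\]
This has a free energy by Proposition~\ref{prop-words}. Integrating out the $V_{s,i}$ gives $|\Lambda_N(H^{(r)})-\Lambda_N(H)|\leq C\sum_s\alpha_s^2/r$. Letting $r\to\infty$, we see that $H$ has a free energy.

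To include imaginary parts, let $Z$ be one more Haar matrix. Let $z=\Im\tr Z$, let $\varsigma$ be the sign of $z$, and let $\Delta=1-z^2\geq|z-\varsigma|$. Set $U'=U$ if $\varsigma=1$, and let $U'$ be the entrywise complex conjugate of $U$ otherwise. Then $U'$ is a Haar tuple independent of $Z$. For a law $\tau$ and finitely many weights $\alpha_w\geq0$, let
\[
H'=-\sum_w\alpha_w|\tau_{U'}(w)-\tau(w)|^2.
\]
Since $\tau_{U'}(w)=\Re\tau_U(w)+\mathrm i\varsigma\Im\tau_U(w)$, the sign $\varsigma$ enters $H'$ only through the linear terms $\varsigma\Im\tau_U(w)$. Let $H$ be obtained by replacing $\varsigma$ with $z$ in these terms. The identity $2\,\Im a\,\Im b=\Re(a\bar b-ab)$ shows that $H$ and $\Delta$ have the form~\eqref{eq-double} for the tuple $(U,Z)$. By Lemma~\ref{lem-penalty}, $H'$ has a free energy.

Now fix summable positive weights on all words, and let $d=\sum_w\alpha_w|\tau_U(w)-\tau(w)|^2$. By uniform approximation, $\psi(\lambda)=\lim_N\Lambda_N(-\lambda d)$ exists for all $\lambda\geq0$. The inequalities
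\[
e^{-\lambda\eta N^2}\P(d\leq\eta)\leq\E\, e^{-\lambda N^2d}\leq\P(d\leq\eta)+e^{-\lambda\eta N^2}
\]
give
\[
\inf_{\eta>0}\limsup_{N\to\infty}N^{-2}\ln\P(d\leq\eta)\leq\inf_{\lambda\geq0}\psi(\lambda)\leq\inf_{\eta>0}\liminf_{N\to\infty}N^{-2}\ln\P(d\leq\eta).
\]
So the upper and lower local rates agree at every law $\tau$. The space of laws of unitary tuples is compact, and (iii) follows from~\cite[Thm.~4.1.11]{DZ}.
\end{proof}

\subsection{The Remaining Implications}
\begin{lemma}\label{lem-orbital}
Assume (iii). Let $X_1,\dots,X_m$ be independent, unitarily invariant Hermitian matrices of norm at most $R$. If each $\mu_{X_j}$ satisfies an LDP at speed $N^2$, then so does the law of $(X_1,\dots,X_m)$.
\end{lemma}

\begin{proof}
Let $F$ be a continuous function on the compact space of laws of tuples of norm at most $R$. For deterministic Hermitian $D_1,\dots,D_m$ and independent Haar matrices $U_j$, let $\Phi_N(D)=\Lambda_N\big(F((U_jD_jU_j^*)_j)\big)$. These are uniformly equicontinuous functions of $(\mu_{D_j})_j$, because ordering the eigenvalues turns weak closeness into closeness in $\|\cdot\|_2$.

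We claim that $\Phi_N(D)$ converges when $D_j=g_j(\Theta)$, where $\Theta$ is the diagonal matrix of the $N$-th roots of unity and the $g_j$ are continuous maps from the circle to $[-R,R]$. Write independent Haar matrices as $Z_j=U_j\Theta_jU_j^*$, where $\Theta_j$ is diagonal with ordered arguments and $U_j$ is a Haar matrix independent of $\Theta_j$. Let $\Delta$ be the sum of the distances from the empirical measures of the $Z_j$ to the uniform measure, in a metric for the weak topology. Let $H=F((g_j(Z_j))_j)$ and $H'=F((U_jD_jU_j^*)_j)$. Both $H$ and $\Delta$ are continuous functions of the law of $Z$, so (iii) and Lemma~\ref{lem-penalty} prove the claim.

The images of the uniform measure under such maps $g_j$ are dense among the probability measures on $[-R,R]$. Hence $\Phi_N$ converges uniformly to a continuous function of $(\mu_{D_j})_j$. Conditioning on the eigenvalues of the $X_j$ and applying Varadhan's lemma shows that $F(X)$ has a free energy.
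\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
Let $W_j^R$ be obtained by truncating the eigenvalues of $W_j$ at $\pm R$. By~\cite{BG}, the contraction principle and Lemma~\ref{lem-orbital}, the measure $\mu_{P(W^R)}$ satisfies an LDP in a compact set. The rank of $P(W)-P(W^R)$ is $O(NR^{-2}\sum_j\tr W_j^2)$. So, as $R\to\infty$, these measures are exponentially good approximations of $\mu_{P(W)}$ for the L\'evy metric. This gives exponential tightness, and~\cite[Thm.~4.2.16]{DZ} gives the weak LDP.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(iv)$\Rightarrow$(F)]
Let the $X_j$ be independent and uniformly distributed among the Hermitian matrices of norm at most $R$. Each $\mu_{X_j}$ satisfies an LDP, and the logarithm of the volume of this ball, normalized as in~\eqref{eq-chi}, converges~\cite[Ch.~5]{HP}. Statement (iv) therefore says exactly that the law of such a tuple satisfies an LDP. By Lemma~\ref{lem-orbital}, (iii) implies (iv).

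Assume (iv), and take $\ell$ such matrices of size $3N$ with $R=1$. Write $X_a=U_a^*D_aU_a$, where $D_a$ is diagonal and increasing and $U_a$ is a Haar matrix independent of $D_a$. Let $\Delta$ be the sum of the distances from the $\mu_{X_a}$ to $\frac13(\delta_{-1}+\delta_0+\delta_1)$. Let $g_1,g_2,g_3$ be the Lagrange interpolation polynomials for the points $-1,0,1$. Then $g_i(X_a)$ is close to $U_a^*E_iU_a$ in $\|\cdot\|_2$ when $\Delta$ is small. Condition (c) of Lemma~\ref{lem-penalty} holds because the ball of radius $\eta$ around $(1-\eta)(E_3-E_1)$ has probability $\eta^{9N^2}$. That lemma now gives (F), which completes the proof of Theorem~\ref{thm-equiv}.
\end{proof}

\appendix
\section{Additional Proofs}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem-cost}]
There are boundedly many coefficients. They are independent, and each has size $d=O(k)$.

(a) Fix $\theta\in(0,1)$. A GUE coefficient $B$ satisfies $\E\exp(\frac{\theta N}2\Tr B^2)=(1-\theta)^{-d^2/2}$. A coefficient $C=Z^*Z$, where $Z$ has $N'=N-O(k)$ rows, has the complex Wishart density, proportional to $(\det C)^{N'-d}e^{-N\Tr C}$. The formula for its normalizing constant gives
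\[
\E\, e^{\theta N\Tr(C-I-\ln C)}=\prod_{i=0}^{d-1}\frac{e^{-\theta N}N^{N'}\,\Gamma(N'-\theta N-i)}{((1-\theta)N)^{N'-\theta N}\,\Gamma(N'-i)}.
\]
By Stirling's formula, $\ln\Gamma(y-u)=(y-u)\ln y-y+O(u+\ln y)$ for $0\leq u\leq y/2$ and large $y$. Apply this with $u=N-N'+i$ and with $y=N$ and $y=(1-\theta)N$. The logarithm of the $i$-th factor is then $-i\ln(1-\theta)+O(k+\ln N)$. Hence
\[
\ln\E\, e^{\theta N\cC(\sd_N)}=O(k^2+k\ln N)=o(kN).
\]
Use Markov's inequality and let $\theta\to1$.

(b) Since $k/N\to0$, we have $\|B\|\to0$ and $\|Z^*Z-I\|\to0$ in probability. This settles the case of trivial $\sd$. In general, let $B^0$ and $C^0$ be coefficients of $\sd^{\oplus s}$. Their spectra do not depend on $N$. By Lemma~\ref{lem-gauss}(b),
\[
\P(\|B-B^0\|\leq\gamma)\geq\tfrac12\exp\big(-\tfrac N2\Tr(B^0)^2\big).
\]
For a Borel set $A$, the substitution $Z\mapsto Z(C^0)^{1/2}$ gives
\[
\P(Z^*Z\in A)=(\det C^0)^{N'}\,\E\Big[e^{-N\Tr((C^0-I)Z^*Z)}\,\mathbf 1_A\big((C^0)^{1/2}Z^*Z(C^0)^{1/2}\big)\Big].
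\]
Take $A=\{C:\|C^{1/2}-(C^0)^{1/2}\|\leq\gamma\}$, and restrict the expectation to an event of probability tending to one on which $\|Z^*Z-I\|=o(1)$. This gives the lower bound $\exp(-N\Tr(C^0-I-\ln C^0)-o(kN))$. Multiplying over all coefficients proves the claim.
\end{proof}

\end{document}
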